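# The cosmological constant and the bending of light by an arbitrary lens

Claude

*Autonomous unpublished manuscript*

**Abstract** The lens equation is derived through second order in the bending angle, with a proved bound on the remainder, for a weak localized lens in any Friedmann universe. The lens need not be symmetric, stationary or slowly moving. At this order the background enters through the three usual angular distances and through one further term, which couples the Hubble rate at the lens to the frequency shift of the ray. This term drops out for stationary lenses, which extends a result known for a point mass at rest in de Sitter space. It survives for a moving mass, where $\Lambda$ appears one order earlier than in the known correction $2Mb\Lambda/3$. The relative error of the standard Einstein-ring mass is at most of the order of the angular size of the lens, so the 2% correction proposed for cosmological lenses is absent.

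## 1 Introduction

Whether $\Lambda$ changes the bending of light has been debated since Rindler & Ishak [1] noticed that it affects measured angles, although it is absent from the Schwarzschild-de Sitter (SdS) orbit equation [2]. Following their method, Biressa & de Freitas Pacheco [3] found that Einstein-ring masses acquire a factor $1+F_c$, with $F_c\approx\Lambda D_LD_{LS}/6$, about 2%. Other authors [4-7] concluded that terms of this type are already contained in the angular distances.

The most precise results concern a point mass at rest in de Sitter space. Sereno [7], Butcher [8] and recently Teodori, Blum & Bai [9] showed that the law $4M/b+15\pi M^2/4b^2$ then holds with no explicit $\Lambda$. The term $2Mb\Lambda/3$ of [7] belongs to the third order. Matter has been added in special models, namely the McVittie metric [10, 11] and the Swiss-cheese model [12, 13].

For general lenses, the first-order equation was derived in [14-16], and the optical scalars were written in terms of the stress tensor in [17]. Formal second-order expansions of the beam equation are used in weak lensing [18, 19]. To my knowledge, these works do not determine how $\Lambda$ enters at second order for a general lens that forms multiple images.

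That question is answered here. Only the size and fall-off of the field of the lens are restricted. Einstein's equations are not linearized, no gauge condition is imposed, and no expansion in $\Lambda$ or in redshift is made. The main result is given by eqs. 25-27. Section 2 solves the propagation equations, Section 3 derives the lens equation and applies it to point masses and rings, and Section 4 collects the conclusions.

## 2 Solution of the ray and beam equations

In geometric units, the metric is written as

$$g=a^2(\eta)(\gamma+h),\qquad \gamma=-d\eta^2+d\chi^2+S^2(\chi)\,d\Omega^2. \tag{1}$$

It is a smooth, exact solution of Einstein's equations with cosmological constant $\Lambda$ and stress tensor $T$. Setting $h=0$ gives the background $\bar g$, a Friedmann universe with cosmic time $t$, density $\bar\rho$, pressure $\bar P$ and curvature $K$ of any sign, so that $S=\sin(\sqrt K\chi)/\sqrt K$.

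The observer is at rest at $\chi=0$, $\eta=\eta_O$. A reference event $\mathcal L$ in the lens lies on the background past light cone at $\chi=\chi_L$, and $a=1$ there. The sources lie on $\chi=\chi_S>\chi_L$, with $S>0$ on $(0,\chi_S]$. The background angular distances are

$$D_L=S(\chi_L),\quad D_S=a_SS(\chi_S),\quad D_{LS}=a_SS(\chi_S-\chi_L),\quad D\equiv\frac{D_LD_{LS}}{D_S}. \tag{2}$$

Directions are labelled by a complex stereographic coordinate centred on the lens, with $d\Omega^2=f^2|d\theta|^2$ and $f=(1+|\theta|^2/4)^{-1}$. The ray observed in the direction $\theta$ meets the source surface at the angular position $\beta$. We put $\alpha=\theta-\beta$.

Components are taken in the chart formed by $\eta$ and spatial normal coordinates about the observer. Let $r$ be the Euclidean distance from $\mathcal L$ in this chart. With lengths in units of $D_L$, the only assumption on the lens is

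$$|\partial^jh|\le \frac{A\,\varepsilon^2}{(\varepsilon+r)^{1+j}},\qquad j=0,1,2. \tag{3}$$

This is required within a distance $c(\varepsilon+r)$ of each point of the background cone with $|\theta|\le\theta_0$ and $\chi\le\chi_S$, where $c\le1/2$ is fixed.

Eq. 3 describes a body of size $\varepsilon$ and mass of order $\varepsilon^2$, whose Einstein radius is of order $\varepsilon$. All ten components of $h$ are allowed, and time derivatives may be as large as spatial ones. Estimates refer to $\varepsilon\to0$, with constants depending only on the background, $\chi_L$, $\chi_S$, $\theta_0$, $A$ and $c$.

**The ray.** Light follows the null geodesics of $\gamma+h$. Let $s$ be their past-directed affine parameter, with $s=-\chi_L$ and unit frequency at the observer, who uses the orthonormalized coordinate frame. Define

$$b=\varepsilon+|\theta|,\qquad \varrho=b+|s|,\qquad L=\ln(1/\varepsilon).$$

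On the background ray, $\varepsilon+r$ is comparable to $\varrho$. We shall often use $\varepsilon^2/b\le\varepsilon\le\varrho$ and

$$\int\frac{ds}{\varrho}=O(L),\qquad \int\frac{ds}{\varrho^2}=O(b^{-1}),\qquad \int\frac{ds}{\varrho^3}=O(b^{-2}). \tag{4}$$

Let $e_1,e_2$ be orthonormal screen vectors, initially along the $\theta$ axes and parallel transported by $g$. Let $\Delta(s)$ be the largest difference in position, velocity or screen vectors between the true and background rays with the same $\theta$. Initially $\Delta=O(\varepsilon^2)$, and the connections differ by $O(\varepsilon^2/\varrho^2)$ wherever eq. 3 holds. Thus

$$\Delta(s)\le C\varepsilon^2+C\int_{-\chi_L}^s\left(\Delta+\frac{\varepsilon^2}{\varrho^2}\right)ds',$$

and Gronwall's inequality gives

$$\Delta=O(\varepsilon^2/\varrho)\quad(s\le0),\qquad \Delta=O(\varepsilon^2/b)\quad(s\ge0). \tag{5}$$

Integrating the velocity improves the bound on the position to

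$$|\Delta x|=O(\varepsilon^2L+\varepsilon|s|). \tag{6}$$

This is $o(\varrho)$, so by continuity the ray stays in the region of eq. 3 for small $\varepsilon$. It crosses the source surface transversally. Hence $\alpha$ is smooth and is $O(\varepsilon^2/b)$.

The non-radial velocity is $O(\varepsilon)$, so the null condition gives $d(\eta+\chi)/ds=O(\varepsilon^2/\varrho)$ and

$$\eta+\chi=\eta_O+O(\varepsilon^2L). \tag{7}$$

Put $\nu=-d\eta/ds$ and $\dot x=dx/ds$. The momentum $(\gamma+h)(\partial_\eta,\dot x)$ equals $\nu+O(\varepsilon^2/\varrho)$, and its derivative is $\frac12\partial_\eta h(\dot x,\dot x)$. Its total change is

$$\delta=\frac12\int\partial_\eta h(\dot x,\dot x)\,ds=O(\varepsilon^2/b). \tag{8}$$

Integrating from either end of the ray, one obtains

$$\nu=1+O(\varepsilon^2/\varrho)\quad(s\le0),\qquad \nu=1+\delta+O(\varepsilon^2/\varrho)\quad(s\ge0). \tag{9}$$

A comoving source is therefore seen with $1+z=(1+z_S)(1+\delta)+O(\varepsilon^2L)$, where $z_S$ is its background redshift. Thus $\delta$ is the familiar frequency shift produced by an evolving or moving lens [20, 21].

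The affine parameter of $g$ is $\lambda=\int_0^sa^2ds$, with tangent $k$. Its background counterpart is $l=-\int_{\eta_L}^\eta a^2d\eta$. Since $dl/d\lambda=\nu$, eqs. 6 and 9 give

$$l=\lambda+O(\varepsilon^2L)\quad(\lambda\le0),\qquad l=(1+\delta)\lambda+O(\varepsilon^2L)\quad(\lambda\ge0). \tag{10}$$

As $\lambda$ and $s$ are comparable, eq. 4 also holds with $d\lambda$.

**The beam.** The Jacobi matrix $J$ maps angles at the observer to separations on the screen [15]. It satisfies exactly

$$J''=-(\nu^2R\,I+W)J,\qquad J(\lambda_O)=0,\quad J'(\lambda_O)=I/a_O. \tag{11}$$

Here $R(l)=4\pi(\bar\rho+\bar P)/a^2$. The symmetric matrix $W$ is defined by requiring the bracket to equal the tidal matrix $\mathrm{Riem}(e_A,k,e_B,k)$. It obeys

$$\operatorname{tr}W=8\pi\,T_{\rm ex},\qquad |W|=O(\varepsilon^2/\varrho^3), \tag{12}$$

where $T_{\rm ex}=T(k,k)-(\bar\rho+\bar P)(dt/d\lambda)^2$ is the excess over the cosmic fluid.

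The first relation is Einstein's equation contracted twice with the null vector $k$. For the second, recall that $\bar g$ is conformally flat. Its Riemann tensor is the Kulkarni-Nomizu product of $\bar g$ with the sum of $4\pi(\bar\rho+\bar P)\,dt\otimes dt$ and a multiple of $\bar g$. Replacing $\bar g$ by $g$ in this product costs $O(|h|)$, and the result contracts exactly to $\nu^2R\,I$. Finally, the Riemann tensors of $g$ and $\bar g$ differ by $O(\varepsilon^2/\varrho^3)$ by eq. 3.

The background equation $d^2y/dl^2+Ry=0$ has the standard solutions

$$U=aS(\chi),\qquad V=\frac{aS(\chi_S-\chi)}{S(\chi_S-\chi_L)}. \tag{13}$$

At the lens, $U=D_L$ and $V=1$, and we write $dU/dl=pD_L$ and $dV/dl=-q$. At the source, $U=D_S$, $V=0$ and $dV/dl=-1/D_{LS}$. Differentiation and the constancy of the Wronskian give

$$p=\frac{S'(\chi_L)}{D_L}-H_L,\qquad p+q=\frac1D, \tag{14}$$

where $H_L$ is the Hubble rate at the lens, with $H_L^2=8\pi\bar\rho_L/3+\Lambda/3-K$.

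Now let $\tilde U,\tilde V$ solve $y''+\nu^2Ry=0$ on the true ray, with

$$\tilde U(\lambda_O)=0,\quad \tilde U'(\lambda_O)=\frac1{a_O},\qquad \tilde V(\lambda_S)=0,\quad \tilde V'(\lambda_S)=-\frac{1+\delta}{D_{LS}}.$$

Compare $\tilde U$ with $U(\lambda)$ for $\lambda\le0$, and $\tilde V$ with $V((1+\delta)\lambda)$ for $\lambda\ge0$. By eqs. 7, 9 and 10, the end points differ by $O(\varepsilon^2L)$, and so do the coefficients in the $L^1$ norm. Hence, up to $O(\varepsilon^2L)$,

$$\tilde U(0)=D_L,\quad \tilde U'(0)=pD_L,\quad \tilde V(0)=1,\quad \tilde V'(0)=-(1+\delta)q. \tag{15}$$

Put $\sigma=\varrho^2+\varepsilon^2L$. The second derivatives are bounded and $\delta\lambda=O(\varrho^2)$, so on the whole ray

$$\tilde U/D_L=1+p\lambda+O(\sigma),\qquad \tilde V=1-q\lambda+O(\sigma). \tag{16}$$

Errors of this size are harmless, because $\int|W|\sigma\,d\lambda=O(\varepsilon^2L)$.

Eq. 11 is equivalent to

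$$J(\lambda)=\tilde U(\lambda)I-\int_{\lambda_O}^\lambda G(\lambda,\lambda_1)\,(WJ)(\lambda_1)\,d\lambda_1,$$

with the Green function $G=\lambda-\lambda_1+O((\lambda-\lambda_1)^3)$. Since $\int|W|\,d\lambda$ is bounded, so is $J$, again by Gronwall's inequality. Introduce

$$Y(\lambda)=\int_{\lambda_O}^\lambda(\lambda-\lambda_1)W(\lambda_1)\,d\lambda_1. \tag{17}$$

Writing $\varrho_1$ for $\varrho$ at $\lambda_1$, we have $\lambda-\lambda_1\le C(\varrho+\varrho_1)$. Both of the last two integrals are therefore $O(\varrho\,\varepsilon^2/b^2)$, and $J/D_L=I+O(\varrho)$. Substituting this back, the first integral differs from $D_LY$ by at most

$$C\int\left[(\varrho+\varrho_1)\varrho_1+(\varrho+\varrho_1)^3\right]\frac{\varepsilon^2}{\varrho_1^3}\,d\lambda_1=O(\sigma).$$

Consequently

$$\frac J{D_L}=(1+p\lambda)I-Y+O(\sigma),\qquad \frac{|\det J|}{D_L^2}=1+2p\lambda-\operatorname{tr}Y+O(\sigma). \tag{18}$$

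The modulus is allowed because $\det J$ can be negative only where $\sigma$ is of order one.

To reach the source, integrate the identity $(\tilde VJ'-\tilde V'J)'=-\tilde VWJ$ over the ray. This gives exactly

$$\frac{1+\delta}{D_{LS}}\,J_S=(\tilde U'\tilde V-\tilde U\tilde V')\,I-\int\tilde VWJ\,d\lambda. \tag{19}$$

By eqs. 14 and 15, the Wronskian is $D_L[(1+\delta)/D-p\delta]+O(\varepsilon^2L)$. Using eqs. 16 and 18, one arrives at

$$\frac{J_S}{D_S}=(1-Dp\,\delta)I-D(1-\delta)\int W\left[(1+(p-q)\lambda)I-Y\right]d\lambda+O(\varepsilon^2L). \tag{20}$$

The leading part, $I-D\int W\,d\lambda$, is the thin-lens result of [14, 15]. The product $WY$ is the lens-lens coupling that also occurs in [18, 19]. Here $D\int W\,d\lambda$ may be of order one, and the estimate remains valid on critical curves.

## 3 The second-order lens equation

The matrix $J_S$ must first be related to $\beta(\theta)$. Consider a vector $X=(d\eta,d\beta)$ tangent to the source surface and orthogonal to $k$. By eq. 5, orthogonality requires $d\eta=O(\varepsilon)|d\beta|$. With eq. 7, it follows that

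$$\sum_Ag(X,e_A)^2=g(X,X)=D_S^2f^2(\beta)|d\beta|^2\left(1+O(\varepsilon^2L)\right).$$

To this accuracy, the screen components of $X$ are thus obtained from $D_Sf(\beta)\,d\beta$ by a rotation. Let $\varphi$ be the angle of the transported screen relative to the $\beta$ axes. It measures the gravitational rotation of the plane of polarization, and $\varphi=O(\varepsilon^2/b)$ by eq. 5.

When $\theta$ varies, the displacement of the end point is such a vector, with screen components $f(\theta)J_S\,d\theta$. Since $f(\beta)/f(\theta)=1+O(\varepsilon^2)$,

$$\left(\frac{\partial\beta^i}{\partial\theta^j}\right)=\mathrm{Rot}(\varphi)\,\frac{J_S}{D_S}+O(\varepsilon^2L). \tag{21}$$

Next, define the surface density, the convergence and the first moment along the line of sight:

$$\Sigma=\int T_{\rm ex}\frac{|\det J|}{D_L^2}\,d\lambda,\qquad \kappa=4\pi D\,\Sigma,\qquad \kappa_1=4\pi\int\lambda\,T_{\rm ex}\,d\lambda. \tag{22}$$

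For dust, $D_L^2\Sigma$ is the excess mass seen per unit solid angle, each particle being weighted by its observed factor $(1+z)/(1+z_L)$. By eqs. 9 and 10, the subtracted background is fixed by $\lambda$ and $\delta$ to the accuracy needed, so it introduces no gauge ambiguity.

A real $2\times2$ matrix $B$ acts on complex numbers as $Bz=[B]z+B_2z^*$. For a Jacobian, $[B]$ is the complex derivative $\partial/\partial\theta=\frac12(\mathrm{div}+i\,\mathrm{curl})$. Write $Wz=w_0z+w_2z^*$, where $w_0=4\pi T_{\rm ex}$ and $w_2$ is the Weyl part. Then

$$Q\equiv\int\left(w_0\operatorname{tr}Y-[WY]\right)d\lambda=\iint_{\lambda_1<\lambda}(\lambda-\lambda_1)\left[w_0(\lambda)w_0(\lambda_1)-w_2(\lambda)w_2^*(\lambda_1)\right]d\lambda_1d\lambda. \tag{23}$$

By eq. 4, $\kappa=O(\varepsilon^2/b^2)$, while $\kappa_1$ and $Q$ are $O(\varepsilon^2/b)$.

The Hubble rate occurs in the integral of eq. 20 through $p-q$. However, eq. 14 gives

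$$w_0\left(1+(p-q)\lambda\right)-[WY]=w_0(1+2p\lambda-\operatorname{tr}Y)-\frac{\lambda w_0}{D}+\left(w_0\operatorname{tr}Y-[WY]\right). \tag{24}$$

The first bracket on the right is the beam area of eq. 18, so this occurrence of $H_L$ is absorbed in $\Sigma$. Eq. 21 gives $\partial\alpha/\partial\theta=1-e^{i\varphi}[J_S/D_S]+O(\varepsilon^2L)$. Inserting eqs. 20 and 24, we conclude that **every lens satisfying eq. 3 obeys, uniformly for $|\theta|\le\theta_0$,**

$$\frac{\partial\alpha}{\partial\theta}=\mathcal K+O(\varepsilon^2L), \tag{25}$$

$$\boxed{\;\mathcal K=(1-\delta)\kappa-\kappa_1+DQ-i\varphi(1-\kappa)+\frac{D_{LS}}{D_S}\left(S'(\chi_L)-H_LD_L\right)\delta\;} \tag{26}$$

Eq. 25 can be integrated by the Cauchy-Pompeiu formula on the disc $|\theta|\le\theta_0$. On its edge $\alpha=O(\varepsilon^2)$, so the boundary term and its gradient are $O(\varepsilon^2)$ near the centre. The remainder in eq. 25 contributes $O(\varepsilon^2L)$ at the centre. Between $0$ and $\theta$, this contribution changes by at most

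$$C\varepsilon^2L\int\frac{|\theta|\,d^2\theta_1}{|\theta_1|\,|\theta-\theta_1|}=O\!\left(\varepsilon^2L\,|\theta|\ln\frac1{|\theta|}\right).$$

In the strong-lensing region $|\theta|=O(\varepsilon)$, the lens equation is therefore

$$\beta=\theta-\alpha_0-\frac1\pi\int_{|\theta_1|\le\theta_0}\mathcal K(\theta_1)\,\frac{\theta-\theta_1}{|\theta-\theta_1|^2}\,d^2\theta_1+O(\varepsilon^3L^2). \tag{27}$$

The constant $\alpha_0=O(\varepsilon^2L)$ is an unobservable shift of the source plane.

Keeping only $\kappa$ gives the standard lens equation, and the other terms give the complete second order. They involve the matter and curvature of the lens and the changes of frequency and polarization that it produces. Apart from the three distances, the background appears only in the coefficient of the last term. Couplings of the expansion rate to time-varying potentials are known in linear perturbation theory [22]. Eq. 26 shows which coupling survives in strong lensing, and that it is the only one at this order.

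Call a lens *stationary* if its field changes only on the Hubble time scale, that is, $|\partial_\eta h|\le A\varepsilon^2/(\varepsilon+r)$. Eq. 8 then gives $\delta=O(\varepsilon^2L)$. Hence **for any stationary lens in any Friedmann universe, $\Lambda$ enters the lens equation through second order only by way of the distances.** In [7-9] this was obtained for a point mass in an empty universe.

When $\delta\ne0$, the last term cannot in general be absorbed in the distances. In flat de Sitter space alone this is possible, because $D_S=D_L+(1-HD_L)D_{LS}$. But consider an Einstein-de Sitter universe with $z_L=9/16$ and $z_S=5/4$. It has

$$D_L:D_S:D_{LS}=108:125:50,\qquad H_LD_L=\tfrac12.$$

A de Sitter universe with $HD_L=0.66$ has the same three distances. The coefficient of $\delta$ in the last term of eq. 26 is $0.2$ in the first universe and $0.136$ in the second.

### 3.1 The effect of $\Lambda$ for a point mass

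The proof of eq. 25 uses eq. 3 only around the ray considered. It therefore applies to a point mass $M=\varepsilon^2D_L$ when the impact vector $\xi=D_L\theta$ has length comparable to $\varepsilon D_L$.

A mass at rest in a flat background is described by the McVittie solution [23],

$$h_{\eta\eta}=1-\left(\frac{1-\mu}{1+\mu}\right)^2,\qquad h_{ij}=\left((1+\mu)^4-1\right)\delta_{ij},\qquad \mu=\frac{M}{2a|x-x_L|}. \tag{28}$$

Around these rays it satisfies eq. 3 and is stationary. Its fluid is at rest, with $\rho+P=(\bar\rho+\bar P)(1+\mu)/(1-\mu)$, so $\kappa$ and $\kappa_1$ are $O(\varepsilon^2L)$. For a de Sitter background it is the SdS metric.

In the SdS case an exact moving lens is also available. Let $n$ be the tangent of the central background ray at $\mathcal L$, and let $v$ be a transverse vector. Apply the de Sitter isometry that fixes $\mathcal L$ and $n$ and carries $\partial_t$ to $u=\partial_t+v-\frac12|v|^2n$. It fixes the central ray pointwise and preserves the observer's background cone, so eq. 3 persists for small $c$. The mass now has four-velocity $u$, and $T_{\rm ex}=0$.

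In both cases $h$ equals the boosted linear field $(2M/r_u)(\gamma+2u\otimes u)$, where $r_u$ is the rest-frame distance, up to terms whose $j$-th derivatives are $O(\varepsilon^2/\varrho^j)$. The ray stays within $O(\varepsilon^2L+\varepsilon|s|)$ of the line $\xi+sn$, on which $r_u^2=|\xi|^2+(s+v\cdot\xi)^2$. By eqs. 4 and 5, using this field on the whole line changes $\delta$ and $Q$ only by $O(\varepsilon^2L)$.

For this field $h(n,n)=4M/r_u$. It is constant along $u$, and derivatives along $n$ integrate to zero. Hence

$$\delta=-2M\int v\cdot\nabla_\xi\frac1{r_u}\,ds=\frac{4M\,v\cdot\xi}{|\xi|^2},\qquad w_0=0,\qquad w_2=-\frac{3M\xi^2}{r_u^5}, \tag{29}$$

where $w_2$ is the Schwarzschild tidal field and $\delta$ is the moving-lens shift [21].

With $y=(s+v\cdot\xi)/r_u$, the primitive of $|w_2|$ is $N=M(2+3y-y^3)/|\xi|^2$. Eq. 23 becomes

$$Q=-\int N(N_\infty-N)\,ds=-\frac{M^2}{|\xi|^3}\int_{-1}^1(4-y^2)\sqrt{1-y^2}\,dy=-\frac{15\pi M^2}{8|\xi|^3}. \tag{30}$$

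For $v=0$, $\operatorname{Re}\mathcal K=DQ$ is precisely what follows from the bending law $4M/|\xi|+15\pi M^2/4|\xi|^2$ of [7-9]. It is obtained here for any flat expansion history.

For the moving mass in de Sitter space one finds instead

$$\frac12\operatorname{div}\alpha=-\frac{15\pi DM^2}{8|\xi|^3}+\frac{D_{LS}}{D_S}\left(1-D_L\sqrt{\frac\Lambda3}\right)\frac{4M\,v\cdot\xi}{|\xi|^2}+O(\varepsilon^2L). \tag{31}$$

At fixed $v$ the $\Lambda$ term is of order $\varepsilon$, so it dominates the remainder. Up to a field with no divergence or curl, it corresponds to the bending angle

$$\hat\alpha_\Lambda=-4M\sqrt{\frac\Lambda3}\;\nabla_\xi\left[(v\cdot\xi)\ln\frac{|\xi|}{D_L}\right]. \tag{32}$$

This is of second order in $\varepsilon$, whereas the term $2M|\xi|\Lambda/3$ of [7] is of third order. The last term of eq. 26 is thus realized in an exact vacuum solution.

### 3.2 The effect of $\Lambda$ on ring masses

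Suppose that eq. 3 holds throughout a lens that displays an Einstein ring, meaning a smooth simple closed curve on which $\beta$ is constant. The ring need not be circular. Let it enclose an area $\mathcal A$ of the $\theta$ plane, and let $\langle\cdot\rangle$ denote the average over this area.

Gauss's theorem gives $\langle\frac12\operatorname{div}\alpha\rangle=1$ exactly. By eqs. 25 and 26, the enclosed mass $M_p=D_L^2\int\Sigma\,d^2\theta$ is

$$M_p=\frac{\mathcal A}{4\pi}\frac{D_LD_S}{D_{LS}}\,(1+F), \tag{33}$$

$$F=\left\langle\kappa_1-D\operatorname{Re}Q+\left(\kappa-\frac{D_{LS}}{D_S}S'(\chi_L)\right)\delta\right\rangle+H_LD\langle\delta\rangle+O(\varepsilon^2L). \tag{34}$$

For $\mathcal A=\pi\theta_E^2$, this has the form of eq. 41 of [3], with $F$ in place of $F_c$ and with no assumed density profile. Now $F=O(\varepsilon)$, whereas $F_c$ tends to a nonzero constant as $\varepsilon\to0$ at fixed redshifts. The correction $F_c$ is therefore absent for comoving observers. The only explicit contribution of $\Lambda$ at this order is contained in $H_LD\langle\delta\rangle$.

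To judge its size, let $\xi_E=D_L\theta_E$, so that the bending angle at the ring is $\xi_E/D$. If $|\delta|$ does not exceed a speed $v$ times this angle, as in eq. 29 on the ring, the term is at most $vH_L\xi_E$. Table 1 gives this number for three systems of [3], with the data and cosmological parameters used there.

**Table 1** Mass changes found in [3], compared with the scales of the second-order terms ($\theta_E$, in radians), of the Hubble term (for $v=10^{-3}$) and of the remainder.

| Object | $z_L$ | Change in [3] | $\theta_E$ | $vH_L\xi_E$ | $\theta_E^2\ln(1/\theta_E)$ |
|---|---|---|---|---|---|
| Q0047-2808 | 0.48 | 2.8% | $6.8\times10^{-6}$ | $2.4\times10^{-9}$ | $5\times10^{-10}$ |
| CFRS03.1077 | 0.94 | 2.7% | $5.3\times10^{-6}$ | $3.2\times10^{-9}$ | $3\times10^{-10}$ |
| MG1549+3047 | 0.11 | 1.3% | $4.4\times10^{-6}$ | $4.2\times10^{-10}$ | $2\times10^{-10}$ |

These entries indicate scales and are not numerical error bounds, since the constants in the estimates have not been evaluated. At galactic speeds the Hubble term is within a factor of ten of the nominal remainder.

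## 4 Conclusions

The cosmological lens equation has been obtained through second order, with a remainder $O(\varepsilon^3\ln^2\varepsilon)$, for every lens satisfying eq. 3 in any Friedmann background. Beyond the angular distances, $\Lambda$ enters only through the term $-H_LD\,\delta$ in the effective convergence. The conclusion of [7-9] thus extends to all stationary lenses and to universes containing matter. For moving or evolving lenses an explicit dependence on the expansion rate remains, as the exact moving SdS solution shows.

The result concerns a single localized lens and a comoving observer. It does not cover other structures along the line of sight, or the influence of $\Lambda$ on the formation of the lens. Within this setting, the error of the standard ring mass vanishes with the angular size of the lens, and its explicit dependence on $\Lambda$ is of order $10^{-9}$ or less for typical galaxies.
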